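\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ta}{\tilde a}
\newcommand{\Hs}{H_{\rm std}}
\newcommand{\aeq}{a_{\rm eq}}

\begin{document}

\title{Exact plateau solutions of the oscillating $G$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the oscillating $G$ model, in which a massive, nonminimally coupled scalar field produces an apparent periodicity in galaxy counts. Nucleosynthesis requires the field to rest on a ``plateau'' at early times. Salgado, Sudarsky and Quevedo found numerically a plateau of finite length at the baryon density $\Omega_{\rm bar}\approx0.021$. We prove that there are solutions whose plateau reaches the Big Bang, and that they are far from unique. For the original parameters there are at least seventeen further tuned densities, each giving the standard expansion rate at nucleosynthesis to one part in $10^{10}$. A tuned density exists whatever the spatial curvature. At high frequency the tuned densities obey a quantization law and become dense. Finally, for any $\Omega_{\rm bar}$ between $0.017$ and $0.09$, prescribed to within 3\%, we obtain a plateau solution that has the required frequency and amplitude and also satisfies the solar-system bounds on $\dot G$ and on the Brans--Dicke parameter. This combination had been reported to be impossible. No numerical integration is used.
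\end{abstract}

\pacs{98.65.Dx, 04.50.Kd, 98.80.Ft}
\maketitle

\section{Introduction}

Pencil beam surveys revealed peaks in the galaxy counts with a regular spacing of 128 Mpc, for $H_0=100$ km s$^{-1}$ Mpc$^{-1}$ \cite{BEKS}. A spatial pattern of this kind centered on us would conflict with the cosmological principle. It was therefore proposed that the pattern records an oscillation in time of the gravitational constant, driven by a nonminimally coupled scalar field $\phi$ \cite{Morikawa,Hill}. Crittenden and Steinhardt \cite{CS} identified two obstacles. Solar-system tests require a ``fortunate phase'' with $\phi$ near zero today, and nucleosynthesis requires $\phi$ to be small at early times.

Salgado, Sudarsky and Quevedo \cite{SSQ} addressed the second obstacle by integrating the field equations toward the past. They saw $\phi$ run to $+\infty$ or to $-\infty$, depending on $\Omega_{\rm bar}$, with a long plateau at the transition. For total density $\Omega=1$ the transition occurred at $\Omega_{\rm bar}\approx0.021$. This lay inside the window $[0.016,0.026]$ then allowed by the light elements, and they estimated the chance of such agreement at one in a hundred. On the basis of two examples they also stated that the tuning is possible for any $\Omega$.

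Later work followed this branch numerically as the amplitude of the oscillation varies \cite{SSQ2}, adopted the plateau as a hypothesis \cite{QSS}, and fitted related models to more recent data \cite{Hirano}. Gonz\'alez {\it et al.} \cite{GQSS} returned to the first obstacle and concluded that no present phase satisfies the local constraints together with the observed amplitude. For related scalar-tensor theories, the behavior near the singularity has been studied by dynamical systems methods \cite{Leon}, and the passage from a quiescent to an oscillating era by approximate and numerical ones \cite{Yunes}. To our knowledge, none of these works proves that a plateau solution with the prescribed present data exists, or counts such solutions.

We do so here. The plateau solutions are labeled by the number of zeros, or nodes, of $\phi$, and there are many of them. Some of them satisfy all four constraints of Ref.~\cite{GQSS}. Our tools are classical: the Einstein frame description of Damour and Nordtvedt \cite{DN}, shooting by the number of zeros \cite{MTW}, and averaging over fast oscillations \cite{Turner,Ema,SVM}.

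Section II gives the field equations. Section III fixes the present data and sets up the shooting argument. Section IV contains the results, and Sec.~V discusses their meaning and limits. The longer estimates are in the Appendix.

\section{Formulation of the model}

The Lagrangian is that of Ref.~\cite{SSQ},
\begin{equation}
{\cal L}=\sqrt{-g}\left[\Big(\frac1{16\pi G_0}+\xi\phi^2\Big)R-\frac12(\nabla\phi)^2-\frac12\omega^2\phi^2\right]+{\cal L}_{\rm mat},\qquad \xi>0,
\end{equation}
and the matter consists of separately conserved dust and radiation. We take a Friedmann--Robertson--Walker metric and units in which $a=H=1$ today. We write $b=\Omega_{\rm bar}>0$, $r=\Omega_\gamma>0$, $k=\Omega-1$, and
\[
\psi=\sqrt{16\pi G_0\xi}\,\phi,\qquad F=1+\psi^2=\frac{G_0}{G_{\rm eff}},\qquad \epsilon=\frac1{12\xi},\qquad M=\epsilon\omega^2 .
\]
The Hamiltonian constraint and the scalar equation are
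\begin{equation}\label{jordan}
F\Big(H^2+\frac k{a^2}\Big)+H\dot F=\frac b{a^3}+\frac r{a^4}+\epsilon\dot\psi^2+M\psi^2,\qquad
\ddot\psi+3H\dot\psi+\omega^2\psi=\frac{R\psi}{6\epsilon}.
\end{equation}

To pass to the Einstein frame, put $D=\epsilon F+\psi^2$ and
\[
d\tau=\sqrt F\,dt,\qquad \ta=\sqrt F\,a,\qquad \chi=\int_0^\psi\frac{\sqrt D}{F}\,d\psi,\qquad \alpha=\frac{d\ln\sqrt F}{d\chi}=\frac\psi{\sqrt D}.
\]
The coupling $\alpha$ increases with $\psi$, and $|\alpha|<1$. A prime denotes $d/d\tau$, and
\[
h=\frac{\ta'}{\ta},\quad p=\ta^3\chi',\quad v=\frac{\chi'}h,\quad U=\frac{M\psi^2}{F^2},\quad \rho_b=\frac b{\ta^3\sqrt F},\quad \rho_r=\frac r{\ta^4}.
\]
Eliminating $R$ with the trace of the Einstein equations, we obtain
\begin{align}
h^2+k/\ta^2&=\chi'^2+U+\rho_b+\rho_r,\label{ham}\\
\ta''/\ta&=U-2\chi'^2-\rho_b/2-\rho_r,\label{acc}\\
p'&=-\frac{\ta^3\alpha Q}{F^2},\qquad Q=M(1-\psi^2)-\frac{bF^{3/2}}{2\ta^3}.\label{kg}
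\end{align}
The force pushes $\psi$ away from zero when $Q<0$. This is always the case if $|\psi|\ge1$ or if
\[
\ta<a_t:=(b/2M)^{1/3}.
\]
The physical expansion rate is $H=\sqrt F\,h(1-\alpha v)$, so that
\begin{equation}\label{hubble}
H^2=\frac{(1-\alpha v)^2}{1-v^2}\left[\frac{M\psi^2+b/a^3+r/a^4}{F}-\frac k{a^2}\right].
\end{equation}
As in Ref.~\cite{SSQ}, we compare it with the standard rate $\Hs^2=b/a^3+r/a^4-k/a^2$.

In the strip $|\psi|<1$ we also use an energy $E=\chi'^2+U$ and a phase $\theta$, defined by
\[
\chi'=\sqrt E\cos\theta,\qquad Y:=\sqrt M\,\psi/F=\sqrt E\sin\theta .
\]
Equation (\ref{kg}) becomes
\begin{align}
\theta'&=\nu(1-\beta\sin^2\theta)+3h\sin\theta\cos\theta,\label{theta}\\
E'/E&=-6h\cos^2\theta+\nu\beta\sin2\theta,\label{energy}
\end{align}
where
\[
\nu=\frac{dY}{d\chi}=\frac{\sqrt M(1-\psi^2)}{F\sqrt D}\le\omega,\qquad
\beta=\frac{bF^{3/2}}{2M\ta^3(1-\psi^2)}.
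\]
The nodes of $\psi$ are the times at which $\theta$ is a multiple of $\pi$. There $\theta'=\nu>0$.

\section{Initial conditions and the shooting argument}

Data are given at the present time $\tau_0$ and evolved toward the past. The observations fix $\omega\approx147$ and require a count amplitude $A\equiv{\cal A}_0$ of about $0.5$ or more \cite{Hill,GQSS}. Put $e=b+r$. We consider two present phases.

The {\it turning phase} is the one used in Ref.~\cite{SSQ}. With the amplitude formula of that paper and Eq.~(\ref{jordan}),
\begin{equation}\label{turn}
\dot\psi_0=0,\qquad \psi_0^2=\frac A{\omega-A},\qquad M=e+(\Omega-e)\frac\omega A,\qquad 0<A<\frac\omega2 .
\end{equation}
The {\it nodal phase} is the fortunate phase of Ref.~\cite{CS}. With the amplitude formula $A\omega=\omega^2\psi_0^2+\dot\psi_0^2$ of Ref.~\cite{GQSS},
\begin{equation}\label{node}
\psi_0=0,\qquad \dot\psi_0^2=A\omega,\qquad M=(\Omega-e)\frac\omega A .
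\end{equation}
In both cases we require $M>0$, and we have $\ta_0=\sqrt{F_0}$ and $\ta_0'=1$.

Call a parameter point {\it regular} if, toward the past, $\ta'$ stays above a positive constant for as long as $|\psi|\le1$. For $k\le0$ every point is regular, since Eq.~(\ref{ham}) gives $\ta'^2\ge r/\ta^2$. Because $p'$ is bounded, the solution at a regular point does one of two things in finite time. Either it {\it exits} the strip at $|\psi|=1$, or it stays inside until $\ta=0$. In the second case we call the point {\it tuned} and the solution a {\it plateau solution}. We write $N$ for the number of nodes at times $\tau\le\tau_0$, counted until the exit if there is one.

\begin{lemma}\label{run}
Suppose that $Q<0$ and $\psi p\le0$ at some time. Then $|\psi|$ and $|p|$ increase toward the past for as long as $h>0$, so there is no earlier node. If $\ta\to0$, then $|\psi|\to\infty$.
\end{lemma}

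\begin{proof}
By the symmetry $\psi\to-\psi$, assume $\psi\ge0\ge p$. They do not both vanish. By Eq.~(\ref{kg}), $p'>0$ while $\psi>0$ and $Q<0$. Toward the past, therefore, $p$ decreases and $\psi$ increases. Since $Q$ decreases with $|\psi|$ and increases with $\ta$, it stays negative. By Eq.~(\ref{ham}) and $U\le M/4$, the quantity $\ta^6h^2-p^2$ is bounded. Hence $d\chi/d\ln\ta=p/(\ta^3h)$ eventually stays below a negative constant, and $\chi\to\infty$ as $\ta\to0$.
\end{proof}

\begin{proposition}\label{plateau}
On a plateau solution, $\psi p>0$ for $\ta<a_t$. As $\ta\to0$, we have $p\to0$, $\psi$ tends to a limit $\psi_i$, and $H/\Hs\to(1+\psi_i^2)^{-1/2}$. If $k=0$, then
\begin{equation}\label{vbound}
|v|\le|\alpha|\,b\ta/4r\qquad(\ta<a_t).
\end{equation}
For $k\le0$, every other solution has $G_{\rm eff}\to0$ at the Big Bang.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{run}. Thus $|\psi|$ and $|p|$ decrease toward the past and have limits. The limit of $p$ is zero, since otherwise $|d\chi/d\ln\ta|$ would be bounded below and $\chi$ would diverge.

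Put $\tau=0$ at $\ta=0$. Equation (\ref{kg}) gives $|p'|\le b|\alpha|/2$, and $|\alpha|$ increases with time, so $|p|\le b|\alpha|\tau/2$. For $k=0$ we have $h\ge\sqrt r/\ta^2$ and $\tau\le\ta^2/2\sqrt r$, which give (\ref{vbound}). For $k\ne0$ these bounds hold up to a factor $1+o(1)$. The limit of $H/\Hs$ now follows from Eq.~(\ref{hubble}).

For $k\le0$, a solution that exits continues to $\ta=0$, and Lemma~\ref{run} applies from the exit on.
\end{proof}

\begin{proposition}\label{shoot}
Take a continuous path of regular points in one phase, with $N=n_1$ at its start and $N=n_2<n_1$ at its end. For each integer $n$ with $n_2\le n<n_1$, the path contains a tuned point with $N=n$.
\end{proposition}

\begin{proof}
Nodes are simple zeros. Exits are transversal, because by Eq.~(\ref{kg}) a point with $|\psi|=1$ and $p=0$ is a strict local minimum of $|\psi|$. Hence $N$ is constant near any point that is not tuned.

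At a tuned point with $N=j$, choose a time at which $\ta<a_t$. Neighboring solutions have exactly $j$ nodes after that time, by continuous dependence, and at most one before it, by Lemma~\ref{run}. So $N$ equals $j$ or $j+1$ nearby.

The part of the path where $N\ge n+1$ is therefore open. It contains the start and omits the end, so it does not contain its supremum. At the supremum $N$ is not locally constant. That point is tuned and has $N=n$.
\end{proof}

\section{Analytical results}

\subsection{The number of nodes and the nucleosynthesis bound}

We need two estimates, both proved in the Appendix.

\begin{proposition}\label{count}
In either phase, suppose that $k=0$, $\omega\ge147$, $\epsilon\le0.0137$, $M\ge264$, $b\le0.1$ and $r\le10^{-4}$. Suppose also that the present energy satisfies $E_0\le M/293$ and $E_0\le0.279M\epsilon$. Then $N\ge17$.
\end{proposition}

\begin{proposition}\label{bbn}
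Let $k=0$, $\epsilon\le0.0137$, $\aeq=r/b$ and $T=a_t/\aeq$. For $a\le\aeq/400$, every plateau solution satisfies
\[
|H/\Hs-1|<10^{-3}\ \text{ if }T\ge10.56,\qquad |H/\Hs-1|<10^{-10}\ \text{ if }T\ge120 .
\]
\end{proposition}

In the applications below $\aeq/400>10^{-7}$. The bounds then cover all temperatures above about $2.4$ keV, and so the whole of nucleosynthesis.

\subsection{Multiplicity of the tuned densities}

\begin{theorem}\label{many}
Take the turning phase with $\Omega=1$, $r=4.2\times10^{-5}$ and $147\le\omega\le150$.

(a) Let $A=1/2$. For each $n=0,\dots,16$ there is a tuned density $b_n\in(0.1,1.002)$ with $n$ nodes. Each satisfies $|H/\Hs-1|<10^{-10}$ for $a\le10^{-7}$. Any tuned density $b\le0.1$ has at least 17 nodes.

(b) For every $b\in[0.016,0.1]$ there are at least 17 tuned amplitudes $A>1/2$. Each satisfies $|H/\Hs-1|<10^{-3}$ for $a\le10^{-7}$.
\end{theorem}

\begin{proof}
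For $A=1/2$ and $b\le0.1$, Eq.~(\ref{turn}) gives $264\le M\le2\omega$, $\epsilon\le2/\omega$, $\psi_0^2\le1/293$ and
\[
\frac{\psi_0^2}\epsilon\le\frac{\omega}{2(2\omega-1)(1-e)}<0.279 .
\]
Since $E_0\le M\psi_0^2$, Proposition~\ref{count} gives $N\ge17$.

For (a), increase $b$ from $0.1$ until $M=b/2$, which happens below $b=1.002$. For (b), increase $A$ from $1/2$ until $\psi_0^2$ is close to one. At the end of either path $Q<0$ and $p=0$ today, so $N=0$ by Lemma~\ref{run}. Proposition~\ref{shoot} supplies the tuned points.

On both paths $M\le300$ and $\epsilon\le2/147$. Thus $T\ge(b/600)^{1/3}b/r$, which exceeds $131$ in case (a) and $11$ in case (b). Proposition~\ref{bbn} completes the proof.
\end{proof}

Part (a) concerns exactly the problem solved numerically in Ref.~\cite{SSQ}. All seventeen values differ from the one found there.

\subsection{The local constraints}

The local constraints imposed in Ref.~\cite{GQSS} are $|\zeta|\le0.3$ and $\omega_{\rm BD}>3000$, where
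\[
\zeta=\frac{\dot G_{\rm eff}}{G_{\rm eff}}\bigg|_0=-\frac{2\psi_0\dot\psi_0}{F_0},\qquad \omega_{\rm BD}=\frac{3\epsilon F_0}{2\psi_0^2}.
\]
Eliminating $\dot\psi_0$ by means of $A\omega=\omega^2\psi_0^2+\dot\psi_0^2$ gives
\[
(4\omega^2+\zeta^2)\psi_0^4-(4A\omega-2\zeta^2)\psi_0^2+\zeta^2=0 .
\]
Equation (8) of Ref.~\cite{GQSS} corresponds to the larger root of this quadratic in $\psi_0^2$, and the negative conclusion of that paper rests on this root alone. The smaller root vanishes with $\zeta$ and leads to the nodal phase, where $\zeta=0$ and $1/\omega_{\rm BD}=0$. It remains to show that this phase is compatible with nucleosynthesis at the observed frequency and amplitude.

\begin{theorem}\label{local}
For every $b_*\in[0.017,0.09]$ there is a plateau solution in the nodal phase with $\Omega=1$ and
\[
144\le\omega\le150,\quad 0.5\le A\le0.53,\quad |b/b_*-1|<0.03,\quad 4.0\le10^5r\le4.5 .
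\]
It has at least 16 nodes and satisfies $|H/\Hs-1|<10^{-3}$ for $a\le10^{-7}$. Today $\dot G_{\rm eff}=0$ and $1/\omega_{\rm BD}=0$.
\end{theorem}

\begin{proof}
The idea is to compare a solution with the same solution observed one node earlier. Flat nodal data are specified by $(\epsilon,M,b,r)$, with $E_0=1-e$, $\omega=\sqrt{M/\epsilon}$ and $A=(1-e)/\epsilon\omega$.

Let $X$ be the point with $\omega=150$, $A=0.502$, $b=b_*$ and $r=r_*=4.2\times10^{-5}$. It has $\epsilon<0.0133$, $271<M<300$, $E_0/M=A/\omega<1/293$ and $E_0/M\epsilon=A^2/(1-e)<0.279$. Thus $N(X)\ge17$.

Follow the solution back to its previous node, where $F=1$, and let $\ta_1$ and $h_1$ be the values of $\ta$ and $h$ there. Take this node as the present time, rescale the units and reverse the sign of $\psi$. We obtain the nodal point
\[
\hat X=\Big(\epsilon,\ \frac M{h_1^2},\ \frac{b_*}{\ta_1^3h_1^2},\ \frac{r_*}{\ta_1^4h_1^2}\Big),\qquad N(\hat X)=N(X)-1 .
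\]
By Proposition~\ref{shoot}, the segment from $X$ to $\hat X$ contains a tuned point with $N\ge16$.

It remains to bound the segment. The estimates of Appendix 1, with $\lambda=1.08$, show that during this half cycle $1\le\ta^{-3}\le1.08$, $h^2\le1.082$ and $\theta'/h\ge120.4$. Also $h\ge1$, because $h'<0$. Equations (\ref{ham}) and (\ref{acc}) give
\[
(\ln\ta^3h^2)'=-h\,\frac{3E\cos2\theta+\rho_r}{h^2}.
\]
Here $E\le h^2$ and $\rho_r/h^2<10^{-4}$. The positive and negative parts of $\cos2\theta$ each integrate to one over a half cycle. Hence $|\ln\ta_1^3h_1^2|<0.025$.

On the whole segment, therefore, $144.2<\omega\le150$, $|b/b_*-1|<0.026$ and $4.09<10^5r<4.42$. The factor $1-e$ varies by less than $0.3\%$, so $0.5<A<0.53$. Finally $M<300$ and $b>0.0165$ give $T>11$, and Proposition~\ref{bbn} applies.
\end{proof}

\subsection{Arbitrary total density}

We now prove that the tuning is possible for any $\Omega$. A separate argument is needed because a closed universe could bounce.

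\begin{theorem}\label{any}
Take the turning phase with $\psi_0^2\le0.01$ and any $\Omega>r$. For some $b>0$ the solution is a plateau solution without nodes, and $1-A/\omega\le G_{\rm eff}/G_0<1$ throughout the past.
\end{theorem}

\begin{proof}
By Eq.~(\ref{turn}), $M$ is a decreasing linear function of $b$, positive at $b=0$. Let $b$ range over the interval where $b/2\le M\le3b$, and take $\psi_0>0$. Follow the solution backward for as long as $\psi>0$ and $p>0$. During this stage $\psi\le\psi_0$ and $2M\psi_0^2\ta_0^3<b$, so $U\le\rho_b/2$. By Eq.~(\ref{acc}), $\ta(\tau)$ is concave, and hence $\ta'\ge1$.

Let $S_1$ be the set of $b$ for which $p$ becomes negative before $\psi$ vanishes. Let $S_2$ be the set for which $\psi$ changes sign while $p$ is still positive. If $p=0$ and $Q=0$ at some time of this stage, then $Q'>0$ and $p''<0$, so $p<0$ on both sides. This can occur only at $\tau_0$. Consequently $S_1$ contains every $b$ with $Q\le0$ today, and every $b$ whose stage ends with $p=0$. The two sets are open and disjoint. For $b$ in neither, the stage lasts until $\ta=0$ and gives the required solution.

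The endpoint $M=b/2$ lies in $S_1$. Suppose that the endpoint $M=3b$ is not in $S_2$. Then $p$ vanishes at both ends of the stage, by Proposition~\ref{plateau} if the stage reaches $\ta=0$. Equation (\ref{kg}) gives
\[
0=\int\frac{\alpha\ta^3Q}{F^2}\,d\tau\ge\int\alpha\,\Big(0.97M\ta^3-\frac b2\Big)\,d\tau .
\]
Both factors in the last integrand increase with $\tau$, and $\alpha>0$. By concavity the time average of $\ta^3$ is at least $1/4$, so the second factor has positive average. Chebyshev's integral inequality makes the last integral positive, a contradiction. Since an interval is connected, some $b$ lies in neither set.
\end{proof}

The solution of Theorem~\ref{any} has not yet begun to oscillate. The oscillating ones are described, for every $\Omega$, by the high-frequency limit. Let $\langle\cdot\rangle$ denote the average over $\theta$, and define
\[
P(\sigma)=\big\langle\sqrt{1+\sigma\sin^2\theta}\big\rangle,\qquad g(\sigma)=\big\langle2\cos^2\theta\sqrt{1+\sigma\sin^2\theta}\big\rangle .
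\]
Put $\Omega_\phi=\Omega-b-r$ and $\sigma_0=A^2/\Omega_\phi$. Define $\sigma(a)$ by $\sigma g(\sigma)=\sigma_0g(\sigma_0)/a^3$, and set
\begin{equation}\label{Theta}
\bar h^2=\Omega_\phi\frac\sigma{\sigma_0}+\frac b{a^3}+\frac r{a^4}-\frac k{a^2},\qquad
\Theta(b)=\int_0^1\frac{da}{a\,\bar h\,P(\sigma)} .
\end{equation}

\begin{theorem}\label{quant}
Fix $A>0$, $\Omega>r>0$ and either phase. The function $\Theta$ is strictly decreasing on $(0,\Omega-r)$ and tends to zero at $\Omega-r$. Let $B=[b_-,b_+]$ lie in this open interval, and let $\omega\to\infty$. Then all points of $B$ are eventually regular, and uniformly on $B$
\begin{equation}\label{law}
N=\frac\omega\pi\,\Theta(b)+o(\omega).
\end{equation}
In particular, $B$ contains at least $\omega[\Theta(b_-)-\Theta(b_+)]/\pi-o(\omega)$ tuned densities. Their plateau values $\psi_i$ tend to zero uniformly.
\end{theorem}

The proof is in Appendix 3. Equation (\ref{law}) is a quantization law: a tuned density with $n$ nodes satisfies $\Theta(b)=\pi n/\omega+o(1)$. The tuned densities thus become dense in $(0,\Omega-r)$.

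\section{Conclusion and discussion}

The plateau can be made exact. The shooting argument produces solutions on which $G_{\rm eff}$ has a finite, nonzero limit at the Big Bang. The repulsive force exerted by the dust then forces that limit to be close to $G_0$, as Proposition~\ref{bbn} shows.

The plateau condition does not single out a baryon density. At the parameters of Ref.~\cite{SSQ} it has at least seventeen other solutions. The estimate of one chance in a hundred also treats $\omega$ and $A$ as exactly known. A trade-off between $A$ and $b$ was seen numerically along one branch in Ref.~\cite{SSQ2}. Theorem~\ref{local} shows that changes of a few percent in $\omega$ and $A$ accommodate any density from $0.017$ to $0.09$ to within 3\%. The agreement of the value $0.021$ with the light elements is therefore weak evidence for the model. On the other hand, the argument of Ref.~\cite{GQSS} does not exclude the model, because the solutions of Theorem~\ref{local} meet all four of its constraints as well as nucleosynthesis.

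These results have limits. We bound the number of tuned densities only from below, and we do not locate the individual values. We follow the earlier papers in identifying the observed frequency with $\omega$, although nonlinearity lengthens the true period by about a factor $P(\sigma_0)$, which grows with $b$ and $A$. We also follow them in treating radiation as a traceless fluid. The nodal phase remains a coincidence. Finally, we have not confronted the model with the age of the Universe, the microwave background, supernovae or neutron stars. The last of these is a serious concern for this sign and size of $\xi$ \cite{DEF}.

\appendix
\section*{Appendix: Proofs of the estimates}

\subsection*{1. Counting the nodes (Proposition~\ref{count})}

Let $1\le\lambda\le12$, and suppose that on some interval
\begin{equation}\label{boot}
E\le\lambda E_0,\qquad \ta^{-3}\le\lambda\,\ta_0^{-3}.
\end{equation}
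Since $h_0^2=1/F_0$ and $\lambda^{1/3}<3$, Eq.~(\ref{ham}) gives $h^2\le\lambda(F_0^{-1/2}+2r)\le1.001\lambda$.

Put $z=\psi^2/F^2=E\sin^2\theta/M$. Then $z\le\lambda/293$ and $z/\epsilon\le0.279\lambda\sin^2\theta$. In particular the solution stays in the strip, $F<1.05$, and $\beta\le\lambda/4000\le0.003$. We have $F=2/(1+\sqrt{1-4z})$, so $F^2\le(1-4z)^{-1/2}$ and
\[
\frac{\omega^2}{\nu^2}=1+\frac z\epsilon\,\frac{4\epsilon+(1+\epsilon)F^2}{1-4z}\le1+\frac z\epsilon\,\frac{1+5\epsilon}{(1-4z)^{3/2}}\le1+s\sin^2\theta,\qquad s=0.3\lambda+0.008\lambda^2 .
\]
The last step uses $(1-4\lambda/293)^{-3/2}\le1+0.026\lambda$, which holds on $[0,12]$ by convexity. Equation (\ref{theta}) now gives
\[
\frac{\theta'}h\ge\mu+3\sin\theta\cos\theta,\qquad
\frac{(1-\beta)\nu}h\ge\mu:=\frac{146.4}{\sqrt{\lambda(1+s\sin^2\theta)}}\ge17.6 .
\]
It follows that $\theta'\ge0.91\nu$, so the phase keeps decreasing toward the past.

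Let $f\ge0$ be symmetric under $\theta\to\pi-\theta$. Pairing these two angles gives
\[
\int_0^\pi\frac{f\,d\theta}{\mu+3\sin\theta\cos\theta}=\int_0^\pi\frac{f\mu\,d\theta}{\mu^2-9\sin^2\theta\cos^2\theta}\le1.0074\int_0^\pi\frac{f\,d\theta}\mu .
\]
Take $f=3$ and apply the Cauchy--Schwarz inequality. During a backward half cycle between two nodes, or any initial part of it, $\ln\ta^{-3}$ grows by at most
\[
q(\lambda)=0.065\sqrt{\lambda(1+s/2)}=0.065\sqrt{\lambda+0.15\lambda^2+0.004\lambda^3}.
\]

Next take $f=6\cos^2\theta$. The first term of Eq.~(\ref{energy}) raises $\ln E$ by at most $0.065\sqrt{\lambda(1+s/4)}$, which is less than $q(\lambda)-10^{-3}\lambda$. The second term raises it only where $\sin2\theta<0$, and by at most $1.1\max\beta<3\times10^{-4}\lambda$. So $\ln E$ also grows by at most $q(\lambda)$.

In the turning phase the first node is reached after the quarter cycle $0\le\theta\le\pi/2$. There $\sin2\theta\ge0$, and both increments are at most $q(\lambda)/2$.

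Now suppose that (\ref{boot}) holds with $\lambda_{j-1}$ at one node, and that $\ln(\lambda_j/\lambda_{j-1})>q(\lambda_j)$. Neither bound in (\ref{boot}) with $\lambda_j$ can then be attained during the next half cycle. The solution therefore reaches another node, where (\ref{boot}) holds with $\lambda_j$. The following table gives such a sequence, with $\lambda_0=1$. The column $\ell_j$ is $10^3\ln(\lambda_j/\lambda_{j-1})$, rounded down. The column $q_j$ is $10^3q(\lambda_j)$, rounded up, and is halved for $j=1$.
\begin{center}
\begin{tabular}{rlrr|rlrr}
$j$&$\lambda_j$&$\ell_j$&$q_j$&$j$&$\lambda_j$&$\ell_j$&$q_j$\\\hline
1&1.04&39.2&35.8&10&2.45&121.3&120.1\\
2&1.122&75.8&74.6&11&2.80&133.5&131.1\\
3&1.215&79.6&78.1&12&3.24&145.9&144.7\\
4&1.32&82.8&82.0&13&3.82&164.6&162.3\\
5&1.44&87.0&86.4&14&4.62&190.1&186.4\\
6&1.58&92.7&91.3&15&5.8&227.4&221.7\\
7&1.745&99.3&97.0&16&7.75&289.8&280.5\\
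8&1.94&105.9&103.5&17&12&437.2&413.8\\
9&2.17&112.0&111.1&&&&
\end{tabular}
\end{center}
In the nodal phase the first node is the present one. In both phases $N\ge17$.

For Theorem~\ref{local} we start at the present node and use $\ln1.08>0.076>q(1.08)$. Thus (\ref{boot}) holds with $\lambda=1.08$ up to the previous node, and there $\mu>121.9$.

\subsection*{2. The height of the plateau (Proposition~\ref{bbn})}

Take $\psi>0$ on the plateau. Put $y=\ta/\aeq$ and $\varrho=\sqrt{1+y}$, and consider $y\le T$. Equations (\ref{ham})--(\ref{kg}) give
\[
h^2\frac{dv}{d\ln\ta}=-v\Big(\frac32\rho_b+\rho_r+3U\Big)-\frac{\alpha Q}{F^2},\qquad -\frac{\alpha Q}{F^2}\le\frac{\rho_b}2 .
\]
The right side is negative at $v=1/3$, and $v$ starts from zero, so $v<1/3$. Moreover $\rho_b+U\le(b/\ta^3)(F^{-1/2}+\psi^2/2F^2)\le b/\ta^3$. Hence there is a function $w\ge1$ with
\[
h^2=\frac{9b}{8w^2\ta^3}\Big(1+\frac1y\Big).
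\]
In terms of $\Pi=\sqrt8\,p/(3\sqrt b\,\aeq^{3/2})\ge0$, we obtain
\begin{equation}\label{sys}
\frac{d\chi}{dy}=\frac{w\Pi}{y^2\varrho},\qquad
\frac{d\Pi}{dy}\ge\frac{4w}9\,\frac y\varrho\,\frac\alpha{\sqrt F}\Big(1-\frac{y^3}{T^3}\Big).
\end{equation}
Choose $(y_1,y_2)=(0.21,10.56)$ in the first case of the proposition and $(8,120)$ in the second. Then $y_2\le T$, and $\varrho_1=\sqrt{1+y_1}$ equals $1.1$ or $3$.

{\it Step 1: $\psi(y_1)<\sqrt\epsilon$.} Suppose otherwise. The function $F/\alpha^2=\epsilon/\psi^2+1+2\epsilon+(1+\epsilon)\psi^2$ is convex in $\psi^2$, so it is at most $2+4\epsilon$ for $\sqrt\epsilon\le\psi\le1$. Thus $4\alpha/9\sqrt F\ge0.31$ for $y_1\le y\le y_2$. Integrating (\ref{sys}) twice gives $\chi(y_2)-\chi(y_1)\ge0.31J$, where
\begin{align*}
J&=\int_{y_1}^{y_2}\frac{dy}{y^2\varrho}\int_{y_1}^y\frac{x\,(1-x^3/y_2^3)}{\sqrt{1+x}}\,dx\\
&\ge\frac23\Big[\ln\frac{y_2}{y_1}+\frac2{y_2}-\frac2{y_1}+(2-y_1)\varrho_1\big(\Gamma(y_1)-\Gamma(y_2)\big)\Big]-\frac2{27},\\
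\Gamma(y)&=\frac\varrho y-\frac12\ln\frac{\varrho+1}{\varrho-1}.
\end{align*}
The term $2/27$ bounds the contribution of $x^3/y_2^3$, using $\sqrt{1+x}\ge\sqrt x$ and $\varrho\ge\sqrt y$. The square bracket exceeds $1.862$ in the first case and $1.972$ in the second. Hence $J>1.16$, and $\chi$ grows by more than $0.359$.

On the other hand $\sqrt D\le\psi+\epsilon F/2\psi$. The whole range of $\chi$ between $\psi=\sqrt\epsilon$ and $\psi=1$ is therefore at most
\[
\frac12\ln\frac2{1+\epsilon}+\frac\epsilon4\ln\frac1\epsilon<0.355\qquad(\epsilon\le0.0137).
\]
The solution would leave the strip, a contradiction.

{\it Step 2: growth for $y\le y_1$.} Here $\psi<\sqrt\epsilon$. From $D\le(1+\epsilon)(\epsilon+\psi^2)$ we get
\[
\sqrt\epsilon\,\psi\le\chi\le\psi\sqrt{4\epsilon(1+\epsilon)/3},\qquad DF\le2\epsilon(1+\epsilon)^2 .
\]
Thus $\chi(y_1)<1.163\epsilon$ and $\alpha/\sqrt F\ge43\chi$. By (\ref{sys}), $W=\Pi/\chi\ge0$ satisfies
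\[
\frac{dW}{dy}\ge w\,f(W),\qquad f(W)=\frac{35y}{2\varrho}-\frac{W^2}{y^2\varrho}.
\]
The Gegenbauer polynomial
\[
L(\varrho)=(715\varrho^7-1001\varrho^5+385\varrho^3-35\varrho)/64
\]
is positive for $\varrho\ge1$ and solves $(\varrho^2-1)L_{\varrho\varrho}+4\varrho L_\varrho=70L$. It follows that $W_L=y^2\varrho\,d\ln L/dy$ solves $dW_L/dy=f(W_L)$.

Since $W_L=O(y^2)$, it starts below the rising curve $W=(35y^3/2)^{1/2}$ on which $f=0$, and it cannot cross that curve. Hence $f(W_L)\ge0$. Wherever $W<W_L$ we then have $dW/dy\ge f(W)>dW_L/dy$. As $W_L(0)=0$, this forces $W\ge W_L$. By the first equation of (\ref{sys}), $\chi/L$ is nondecreasing.

{\it Step 3.} For $a\le\aeq/400$ we have $y<0.0036$ and $L<1.04$. Also $L(1.1)>3.98$ and $L(3)=20793$. Therefore
\[
\frac{\psi^2}\epsilon\le\Big(\frac{1.163\times1.04}{L(\varrho_1)}\Big)^2,
\]
which is less than $0.093$ in the first case and $3.4\times10^{-9}$ in the second. We have $\alpha^2\le\psi^2/\epsilon$, and (\ref{vbound}) gives $v\le\alpha y/4$. In addition $M/\Hs^2\le(a/a_t)^3/2<10^{-10}$. Equation (\ref{hubble}) now yields $|H/\Hs-1|\le0.008\,\psi^2/\epsilon$, which proves both bounds.

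\subsection*{3. The high-frequency limit (Theorem~\ref{quant})}

{\it Properties of $\Theta$.} Write
\[
\sigma g=\frac4\pi\int_0^{\sqrt\sigma}\sqrt{(\sigma-x^2)(1+x^2)}\,dx .
\]
Differentiation gives $d(\sigma g)/d\sigma=P$. Since $g/\sqrt\sigma$ decreases, $P\le3g/2$. Thus $d\ln\sigma/d\ln a=-3g/P\le-2$, and $a^2\bar h^2\ge\Omega-k=1$ for $a\le1$. It follows that $\Theta\le1/P(\sigma_0)$, which tends to zero as $b\to\Omega-r$.

At fixed $a$, both $\sigma_0$ and $\sigma$ increase strictly with $b$, and so does $P(\sigma)$. Put $P_0=P(\sigma_0)$ and $g_0=g(\sigma_0)$. Substituting $b=\Omega-r-A^2/\sigma_0$ in (\ref{Theta}) gives
\[
\frac{\partial\bar h^2}{\partial\sigma_0}=\frac{A^2}{a^3\sigma_0^2}\Big(1+\frac{P_0}P-\frac{2g_0}g\Big).
\]
If $P/g^2$ is nonincreasing, the bracket is at least $(1-g_0/g)^2\ge0$, and $\Theta$ is strictly decreasing. To check this, note that $g\le P$ and
\[
2\frac{dg}{d\sigma}-\frac{dP}{d\sigma}=\left\langle\frac{\sin^2\theta\,(3/2-2\sin^2\theta)}{\sqrt{1+\sigma\sin^2\theta}}\right\rangle\ge0 .
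\]
Indeed, the numerator has zero mean, and it is positive exactly where the denominator is smallest. Hence $2\,d\ln g/d\sigma\ge d\ln P/d\sigma$.

{\it Nodes with $\ta\ge\delta$.} Fix a small $\delta>0$. We have $M/\omega=\Omega_\phi/A+O(1/\omega)$. Put $\sigma=\sigma_0E/\Omega_\phi$, whose present value is $\sigma_0+O(1/\omega)$. On compact sets of $(\sigma,\ta)$ where $\bar h>0$, Eqs.~(\ref{theta}) and (\ref{energy}) give
\begin{align*}
\frac{d\ln\sigma}{d\theta}&=-\frac{6\bar h}\omega\cos^2\theta\sqrt{1+\sigma\sin^2\theta}+\frac{b\sin2\theta}{2M\ta^3}+O(\omega^{-2}),\\
\frac{d\ln\ta}{d\theta}&=\frac{\bar h}\omega\sqrt{1+\sigma\sin^2\theta}+O(\omega^{-2}).
\end{align*}
Here $\bar h(\sigma,\ta)$ is the expression in (\ref{Theta}).

We use the first-order averaging theorem \cite{SVM}. For $dx/d\theta=\omega^{-1}f(x,\theta)+O(\omega^{-2})$, with $f$ smooth and periodic in $\theta$, it states that $x$ stays within $O(1/\omega)$ of the averaged solution on intervals of length $O(\omega)$, provided that solution stays in a compact subset of the domain. The averaged equations are
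\[
\frac{d\ln\sigma}{d\theta}=-\frac{3\bar hg}\omega,\qquad \frac{d\ln\ta}{d\theta}=\frac{\bar hP}\omega .
\]
They conserve $\ta^3\sigma g$ and keep $\ta\bar h\ge1$. The true solution therefore reaches $\ta=\delta$ without a bounce. The number of nodes on the way is
\[
\frac\omega\pi\int_\delta^1\frac{da}{a\bar hP}+O_\delta(1),
\]
uniformly on $B$.

{\it Nodes with $\ta<\delta$.} In the strip $\rho_b\ge b/\sqrt2\,\ta^3$. For small $\delta$, Eq.~(\ref{ham}) then gives $h^2\ge b/2\ta^3+r/\ta^4$. This proves regularity, and it shows that the remaining time in the strip is $O(\delta^{3/2})$. Equation (\ref{theta}) gives $\theta'\le\omega+3h/2$. Since $a_t$ is of order $\omega^{-1/3}$, there are $O(\omega\delta^{3/2}+\ln\omega)$ nodes with $a_t\le\ta<\delta$. By Lemma~\ref{run} there is at most one more. Letting $\omega\to\infty$ and then $\delta\to0$ proves (\ref{law}). Proposition~\ref{shoot} gives the number of tuned densities.

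{\it The plateau value.} Fix $\delta$, and let $C$ denote constants independent of $\omega$. Consider a plateau solution, and define
\[
Z=\ta^3E+3h\ta^3\chi\chi'-b(1-F^{-1/2}).
\]
The field equations give
\[
Z'=3h\ta^3\,[Y^2-(1-\beta)\nu\chi Y]+3h'\ta^3\chi\chi' .
\]
The square bracket is nonnegative, because $\nu=dY/d\chi$ decreases with $|\chi|$. For $\ta\le\delta$ we have $|h'|\le Ch^2$ and $|\chi|\le|\psi|\le2\sqrt{E/M}$.

Let $\ta_1=\omega^{-0.24}$, and follow the solution back from $\delta$ to $\ta_1$. As long as $E\ta^4$ is at most four times its value at $\delta$, we have $h\le C\ta^{-2}=o(\sqrt M)$. Since also $M\ta_1^3\to\infty$, it follows that $Z=(1+o(1))\ta^3E$ and $Z'\ge-Ch^2Z/\sqrt M$. Moreover
\[
\int\frac{h^2\,d\tau}{\sqrt M}\le\frac C{\ta_1^2\sqrt M}=o(1).
\]
So $E\ta^3$ is at most twice its value at $\delta$. This improves the assumed bound, which therefore persists, and $E(\ta_1)\le C\ta_1^{-3}$.

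Next, Eq.~(\ref{energy}) gives $(\ta^3\sqrt E)'\ge-b/2$, and we have $\tau\le C\ta^2$. At $\ta_2=\omega^{-0.26}$, therefore,
\[
E\le C\ta_1^3/\ta_2^6=C\omega^{0.84}=o(M),
\]
and hence $\chi(\ta_2)\to0$.

Finally, suppose that $\chi$ starts from $\chi_i>0$ at the Big Bang. While $\chi>0$, Eq.~(\ref{kg}) gives $p'\ge-M\ta^3$, and so $\chi'\ge-M\tau$. Thus
\[
\chi_i\le|\chi(\ta_2)|+CM\ta_2^4\to0 .
\]
Since $|\chi|\ge\ln\sqrt F$, we conclude that $\psi_i\to0$.

\end{document}
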